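\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}{Question}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\title{Edge-intersection graphs of grid paths:\\recognition and inapproximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has bend-number at most $k$ if it is the edge-intersection graph of grid paths with at most $k$ bends each. Deciding this was known to be NP-complete for $k=1$ and $k=2$. We prove that it is NP-complete for every fixed $k\geq 2$, which completes the classification. We then show that the bend-number cannot be approximated within any function of the optimum unless $\mathrm{P}=\mathrm{NP}$: for every $K\geq 4$ it is NP-hard to distinguish split graphs with bend-number at most $4$ from split graphs with bend-number greater than $K$. The same holds for the interval-number and the track-number, with $3$ in place of $4$. The first result is elementary. The second uses the recently established hardness of $4$-to-$1$ games with perfect completeness.
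\end{abstract}

\section{Introduction}\label{sec:int}

An \emph{EPG representation} of a graph $G$ assigns a path $P(v)$ in the plane grid to each vertex $v$, so that the edges of $G$ are exactly the pairs whose paths have a grid-edge in common. The notion is due to Golumbic, Lipshteyn and Stern~\cite{GLS}, who showed that every graph has such a representation. The \emph{bend-number} $b(G)$ is the least $k$ for which this can be done with at most $k$ bends per path. Graphs with $b(G)\leq k$ are called \emph{$k$-bend graphs}, or $B_k$-EPG graphs.

The $0$-bend graphs are the interval graphs and are recognizable in linear time~\cite{BL}. Heldt, Knauer and Ueckerdt~\cite{HKU} proved that recognizing $1$-bend graphs is NP-complete, and Cameron, Chaplick and Ho\`ang~\cite{CCH} extended this to paths of prescribed shapes. Pergel and Rz\k{a}\.zewski~\cite{PR} proved NP-completeness for $2$-bend graphs. The case $k\geq 3$ was asked for in~\cite{HKU} and has remained open, see also~\cite{PR,CGMR}.

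\subsubsection*{Related parameters}

The \emph{interval-number} $i(G)$ is the least $k$ such that $G$ is the intersection graph of sets consisting of at most $k$ real intervals each. The \emph{track-number} $t(G)$ is the least $k$ such that $G$ is the union of $k$ interval graphs. One has
\begin{equation}\label{eq:compare}
 i(G)\leq t(G)\qquad\text{and}\qquad i(G)\leq b(G)+1,
\end{equation}
see~\cite{HKU}. For each fixed $k\geq2$ it is NP-complete to decide whether $i(G)\leq k$~\cite{WS} and whether $t(G)\leq k$~\cite{GW,Jiang}.

These results exclude approximation factors below $2$ for $b(G)$ and below $\frac32$ for $i(G)$ and $t(G)$. We know of no stronger lower bound for any of the three parameters. Table~\ref{tab} lists the earlier results together with ours.

\begin{table}[htb]
\centering\small
\begin{tabular}{l|c|c|c}
 & $i(G)$ & $t(G)$ & $b(G)$\\ \hline
``$\leq k$'', earlier work & $k\geq2$ \cite{WS} & $k\geq2$ \cite{GW,Jiang} & $k=1,2$ \cite{HKU,PR}\\
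``$\leq k$'', Sec.~\ref{sec:rec} & & & $k\geq2$\\
``$\leq k$'' versus ``$>K$'', Sec.~\ref{sec:apx} & $3\leq k\leq K$ & $3\leq k\leq K$ & $4\leq k\leq K$
\end{tabular}
\caption{Constants for which the respective problem is NP-hard.}
\label{tab}
\end{table}

\subsubsection*{Our Results}

\begin{itemize}
\item In Section~\ref{sec:rec} we prove that recognizing $k$-bend graphs is NP-complete for every fixed $k\geq2$ (Theorem~\ref{thm:rec}). Together with~\cite{BL,HKU} this settles the recognition problem for all $k$.
\item In Section~\ref{sec:split} we turn systems of ordering constraints into split graphs. If the system is $3$-colorable, the graph has bend-number at most $4$. If many orders are needed to meet the constraints, the graph has large interval-number.
\item In Section~\ref{sec:apx} we deduce that for all $4\leq k\leq K$ it is NP-hard to distinguish $b(G)\leq k$ from $b(G)>K$, even for split graphs (Theorem~\ref{thm:gap} and Corollary~\ref{cor:gap}). This relies on a theorem of Fei, Minzer and Wang~\cite{FMW}, also obtained in a stronger form in~\cite{OAI}. Both are preprints at present, and the other sections do not depend on them. We do not obtain the gap statement for $k\leq 3$.
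\end{itemize}

\section{Preliminaries}\label{sec:pre}

A \emph{segment} of a grid path is a maximal straight piece of it, so a path with $k$ bends has $k+1$ segments. A segment is \emph{private} if no other segment of the representation lies on its grid-line. Some authors allow a path to cross itself. Our lower bounds allow this and our constructions avoid it, so the results hold under either convention. In constructions we use rational coordinates, which can be scaled to integers.

Intervals are closed. Given an EPG representation, shorten every segment by a third of a grid-edge at both ends and place the grid-lines one after another on the real line. This turns the segments into intervals, two of which meet if and only if the segments shared a grid-edge. It is the reason for the second inequality in~\eqref{eq:compare}.

Grid-lines containing no bend and no end of a path can be removed. Hence a $k$-bend graph on $n$ vertices has a $k$-bend representation in a grid of side length $O((k+1)n)$, and recognizing $k$-bend graphs is in NP.

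\section{Recognition}\label{sec:rec}

Fix $k\geq2$. We first show how to make a prescribed number of segments of each path useless. What remains is a problem about at most two intervals per vertex.

\subsection{Guards}

Let $H$ be a graph in which each vertex $v$ carries non-negative integers $r(v)$ and $c(v)$ with $r(v)+c(v)\leq k$. Call $\beta(v)=k+1-r(v)-c(v)$ the \emph{budget} of $v$. Put
\[
 M=\sum_{v}\bigl(r(v)+c(v)\bigr),\qquad N=2(k+1)M+1.
\]
The graph $H^*$ consists of disjoint copies $H_{ij}$ of $H$, for $1\leq i,j\leq N$, and $NM$ further vertices called \emph{guards}. Write $v_{ij}$ for the copy of $v$ in $H_{ij}$.
\begin{itemize}
\item For each $v$ and $i$ there are $r(v)$ guards with neighborhood $\{v_{i1},\dots,v_{iN}\}$.
\item For each $v$ and $j$ there are $c(v)$ guards with neighborhood $\{v_{1j},\dots,v_{Nj}\}$.
\end{itemize}

Replicating an instance until one copy avoids all exceptional places is the ``quantitative trick'' of~\cite{PR}, and similar counting appears in~\cite{HKU}. The point of the square array is that $N^2$ copies need only $O(N)$ guards, while consecutive segments of a path can still be guarded.

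\begin{lem}\label{lem:guards}\
\begin{enumerate}[label=(\roman*)]
\item If $b(H^*)\leq k$, then $H$ has an interval representation in which every vertex $v$ has at most $\beta(v)$ intervals.
\item If $H$ has a $k$-bend representation in which every $P(v)$ has $r(v)$ private horizontal and $c(v)$ private vertical segments, then $b(H^*)\leq k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a $k$-bend representation of $H^*$. Call a grid-edge \emph{special} if it is the first or the last grid-edge of a segment of the path of a guard. There are at most $2(k+1)NM<N^2$ special grid-edges. The neighborhood of a guard is independent, so each special grid-edge lies on the path of at most one non-guard. Hence some copy $H_{ij}$ uses no special grid-edge.

Let $g$ be a guard adjacent to $v_{ij}$. Some segment $s$ of $P(v_{ij})$ shares a grid-edge with a segment $s'$ of $P(g)$. Since $s$ avoids the first and last grid-edge of $s'$, we have $s\subseteq s'$. No other vertex of $H_{ij}$ is adjacent to $g$, so $s$ is not needed for any edge of $H_{ij}$. Guards are pairwise non-adjacent, so different guards yield different segments $s$. We may therefore discard $r(v)+c(v)$ segments of each $P(v_{ij})$. The remaining segments give the required intervals.

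(ii) Let the given representation lie in $[0,D-1]^2$, and represent $H_{ij}$ by its translate by $(jD,iD)$. For a private horizontal segment $s$ and a fixed $i$, the translates of $s$ in $H_{i1},\dots,H_{iN}$ lie on one grid-line, which carries no other segment. Represent the corresponding guard by a long piece of this line. Treat the vertical segments in the same way.
\end{proof}

\subsection{The reduction}

It is NP-complete to decide whether a cubic bipartite graph $Q_0$ has a Hamiltonian cycle~\cite{ANS}. Delete a vertex from $Q_0$, call the resulting graph $Q$, and let $X$ be the set of the three neighbors of the deleted vertex. Then $Q_0$ is Hamiltonian if and only if $Q$ has a Hamiltonian path with both ends in $X$.

The following construction adapts that of West and Shmoys~\cite{WS}. Attaching a \emph{tail} to a vertex $v$ means adding new vertices $v',v''$ and the edges $vv'$ and $v'v''$. Let $H$ arise from $Q$ by adding a vertex $z$ adjacent to all of $V(Q)$, attaching one tail to each vertex of $Q$, and attaching two tails to $z$. The vertices of $Q$ get budget $2$ and all others get budget $1$. Specifically, we set
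\[
 r(v)=\lceil (k+1)/2\rceil-\beta(v),\qquad c(v)=\lfloor (k+1)/2\rfloor .
\]

\begin{lem}\label{lem:hamsound}
If $H$ has an interval representation within the budgets, then $Q_0$ is Hamiltonian.
\end{lem}

\begin{proof}
Consider a tail $v',v''$ at a vertex $v$. The interval of $v'$ meets an interval $J$ of $v$. It also meets the interval of $v''$, so it is not contained in $J$. Hence it contains an endpoint of $J$.

In particular, the two tails of $z$ cover the two endpoints of the interval $I_z$ of $z$. So every interval of a vertex of $Q$ is contained in $I_z$ or disjoint from it. Each $v\in V(Q)$ thus has an interval $I_v\subseteq I_z$. Its other interval $J_v$ meets the interval of $v'$ and is therefore disjoint from $I_z$. One endpoint of $J_v$ lies in the interval of $v'$, and hence in no $J_u$ with $u\neq v$.

It follows that no $J_u$ is contained in another $J_v$. So every $J_u$ that meets $J_v$, with $u\ne v$, contains the other endpoint of $J_v$. As $Q$ is triangle-free, there is at most one such $u$.

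Let $F$ be the intersection graph of the intervals $I_v$, $v\in V(Q)$. We have shown that $\deg_F(v)\geq\deg_Q(v)-1$ for all $v$. Thus $F$ has no isolated vertex and all its leaves are in $X$. Being a triangle-free interval graph, $F$ is a forest of caterpillars. It has at most three leaves, so it is a single caterpillar.

Suppose $F$ has three leaves. Then it is a subdivided claw, and one of its legs is a single edge. Deleting the leaf of this leg leaves a path between two vertices of $X$ on $|V(Q_0)|-2$ vertices. This number is even, although $X$ lies in one bipartition class, a contradiction. Hence $F$ is a Hamiltonian path of $Q$ with both ends in $X$.
\end{proof}

\begin{lem}\label{lem:hamcomp}
If $Q_0$ is Hamiltonian, then $H$ has a representation as in Lemma~\ref{lem:guards}(ii).
\end{lem}

\begin{proof}
Let $v_1,\dots,v_n$ be a Hamiltonian path of $Q$ with both ends in $X$. The remaining edges of $Q$ form a matching.

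The path $P(v_i)$ starts with the segment $[10i-12,10i]$ of the $x$-axis, traversed from left to right. On the same line represent $z$ by $[-4,10n+2]$, one of its tails by $[-6,-3]$ and $[-7,-5]$, and the other by $[10n+1,10n+4]$ and $[10n+3,10n+5]$.

For each matching edge $v_iv_j$ with $i<j$ we use the line $y=i$ as follows.
\begin{itemize}
\item $P(v_i)$ goes up to $(10i,i)$ and then right to $(10i+5,i)$. Its tail is represented on this line by $[10i-2,10i+1]$ and $[10i-3,10i-1]$.
\item $P(v_j)$ goes up to $(10j,i)$ and then left to $(10i+4,i)$. Its tail is represented on this line by $[10j-1,10j+2]$ and $[10j+1,10j+3]$.
\end{itemize}
An unmatched vertex $v_i$ is treated as in the first item. This is a representation of $H$ in which each $P(v)$ has $\beta(v)$ horizontal segments and all vertical segments are private.

Finally, shorten the last segment of every path slightly, so that the final points have distinct non-integer $x$-coordinates. Prolong each path by a tiny staircase on unused lines until it has exactly $k$ bends. All new segments are private, so $P(v)$ now has $r(v)$ private horizontal and $c(v)$ private vertical segments.
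\end{proof}

\begin{thm}\label{thm:rec}
For every fixed $k\geq2$, recognizing $k$-bend graphs is NP-complete.
\end{thm}

\begin{proof}
The graph $H^*$ can be built from $Q_0$ in polynomial time. By Lemmas~\ref{lem:guards}, \ref{lem:hamsound} and~\ref{lem:hamcomp}, we have $b(H^*)\leq k$ if and only if $Q_0$ is Hamiltonian.
\end{proof}

\section{Split graphs}\label{sec:split}

A \emph{triple system} on a finite set $U$ is a set $\T$ of triples $(u,v,w)\in U^3$ with $v\notin\{u,w\}$. We call $u$ and $w$ the \emph{ends} of the triple. The system is \emph{$3$-colorable} if $U$ can be colored with three colors so that the two ends of each triple get different colors.

A function $\rho\colon U\to\mathbb{R}\cup\{\infty\}$ \emph{serves} $(u,v,w)$ if $\rho(v)<\rho(u)$ and $\rho(v)<\rho(w)$. The \emph{dimension} $\dim(\T)$ is the least number of functions such that each triple is served by one of them. This is modeled on the dimension of incidence posets, which goes back to Dushnik and Miller~\cite{DM}.

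For $K\geq1$ we define a split graph $G_K(\T)$, regarding $\T$ as an alphabet.
\begin{enumerate}
\item The $n=|\T|^{K+1}$ words of length $K+1$ form a clique.
\item For each word $p$ of length at most $K$, including the empty word, and each $z\in U$, there is a \emph{class} $[p,z]$ of $2Kn+1$ vertices. The union of all classes is an independent set.
\item A word $x$ of the clique is adjacent to all vertices of $[p,z]$, unless $x$ begins with $p$ and the next letter of $x$ has $z$ as an end. In that case it is adjacent to none of them.
\end{enumerate}
For fixed $K$ this graph has polynomial size.

\begin{lem}\label{lem:upper}
If $\T$ is $3$-colorable, then $b(G_K(\T))\leq4$ and $t(G_K(\T))\leq3$.
\end{lem}

\begin{proof}
Fix a coloring with colors $1,2,3$. Every triple has at most one end of color $\gamma$. So we can order $\T$ in such a way that, for each $z$ of color $\gamma$, the triples with end $z$ are consecutive. Order the words of the clique lexicographically with respect to this order, and let $x_\gamma\in\{1,\dots,n\}$ be the position of the word $x$.

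If $z$ has color $\gamma$, then the words not adjacent to $[p,z]$ are those with $\alpha\leq x_\gamma\leq\alpha'$, for suitable integers $\alpha,\alpha'$ depending on the class. If there is no such word, we take $\alpha=1$ and $\alpha'=0$.

Put $L=n+1$. Represent the word $x$ by the $4$-bend staircase through
\[
 (x_3,1),\ (L+x_1,1),\ (L+x_1,2),\ (2L+x_2,2),\ (2L+x_2,3),\ (3L+x_3,3).
\]
All these paths contain the segment from $(2L-1,2)$ to $(2L+1,2)$, so they represent the clique.

For a class $[p,z]$ with $\gamma,\alpha,\alpha'$ as above, define two open horizontal unit segments.
\begin{itemize}
\item Let $T^+$ be $(\gamma L+\alpha',\gamma L+\alpha'+1)$ on the line $y=\gamma$. It is contained in $P(x)$ if $x_\gamma>\alpha'$ and is disjoint from $P(x)$ otherwise.
\item Let $T^-$ be $(\gamma L+\alpha-1,\gamma L+\alpha)$ on the line $y=\gamma+1$ if $\gamma\in\{1,2\}$, and $(\alpha-1,\alpha)$ on the line $y=1$ if $\gamma=3$. It is contained in $P(x)$ if $x_\gamma<\alpha$ and is disjoint from $P(x)$ otherwise.
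\end{itemize}
Give each vertex of the class one short piece of $T^+$ and one of $T^-$. Choose all pieces, over all classes, with pairwise disjoint projections to the $x$-axis. Join the two pieces of a vertex by a vertical, a horizontal and a vertical segment, where the horizontal one has its own non-integer height between those of the pieces. The three joining segments are private. So the resulting $4$-bend path shares grid-edges exactly with the paths of the neighbors of the vertex.

Every edge of the graph is realized on one of the lines $y=1,2,3$, and each path has at most one segment on each of them. Taking these lines as tracks gives $t(G_K(\T))\leq3$.
\end{proof}

\begin{lem}\label{lem:lower}
If $\dim(\T)>2K^2$, then $i(G_K(\T))>K$.
\end{lem}

\begin{proof}
Suppose there is a representation with at most $K$ intervals per vertex. The intervals of the clique have at most $2Kn$ endpoints, and the vertices of a class are pairwise non-adjacent. So each class $[p,z]$ contains a vertex whose intervals avoid all these endpoints. Pick one point from each interval of that vertex. We obtain a set $X(p,z)$ of at most $K$ points, such that a word $x$ is adjacent to $[p,z]$ if and only if some interval of $x$ meets $X(p,z)$.

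We choose letters $e_j=(u_j,v_j,w_j)$ for $j=1,\dots,K+1$ one after another. Writing $X_j=X(e_1\cdots e_{j-1},v_j)$, we ensure the following.
\begin{itemize}
\item[$(*)$] No interval of a word beginning with $e_1\cdots e_j$ meets both $X_j$ and $X_1\cup\dots\cup X_{j-1}$.
\end{itemize}

Suppose $p=e_1\cdots e_{j-1}$ has been chosen, and let $Y=X_1\cup\dots\cup X_{j-1}$. Then $|Y|\leq K^2$. For $y\in Y$ and $z\in U$, let $\rho_y^+(z)$ be the distance from $y$ to the nearest point of $X(p,z)\cap[y,\infty)$, or $\infty$ if there is none. Define $\rho_y^-(z)$ likewise with $(-\infty,y]$. These are at most $2K^2$ functions on $U$, so some triple is served by none of them. Let $e_j$ be such a triple.

Assume that an interval $I$ of a word beginning with $pe_j$ contains a point $y\in Y$ and a point of $X(p,v_j)$, say to the right of $y$. This word is adjacent to neither $[p,u_j]$ nor $[p,w_j]$, so $I$ avoids $X(p,u_j)$ and $X(p,w_j)$. Hence $\rho_y^+$ serves $e_j$, contrary to the choice of $e_j$. This proves $(*)$.

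Now consider the word $x=e_1\cdots e_{K+1}$. Since $v_j$ is not an end of $e_j$, the word $x$ is adjacent to $[e_1\cdots e_{j-1},v_j]$. So for each $j$ some interval of $x$ meets $X_j$. By $(*)$ these $K+1$ intervals are distinct, a contradiction.
\end{proof}

\section{Approximation}\label{sec:apx}

It remains to show that $3$-colorable triple systems are hard to distinguish from those of large dimension. We obtain this from a directed variant of approximate graph coloring.

\subsection{Tools}

A \emph{game} consists of a bipartite multigraph with parts $A$ and $B$, finite label sets $\Sigma$ and $\Sigma'$, and a map $\pi_e\colon\Sigma\to\Sigma'$ for each edge $e$. A labeling $\lambda$ assigns labels from $\Sigma$ to $A$ and from $\Sigma'$ to $B$. It \emph{satisfies} the edge $e=ab$ if $\pi_e(\lambda(a))=\lambda(b)$. The \emph{value} of the game is the largest fraction of edges satisfied by a labeling. The game is \emph{$4$-to-$1$} if $|\pi_e^{-1}(\sigma)|\leq4$ for all $e$ and all $\sigma\in\Sigma'$.

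The following is due to Fei, Minzer and Wang~\cite[Theorem~1.6]{FMW}. It is proved with $2$ in place of $4$ in~\cite{OAI}, and either version suffices here.

\begin{thm}[\cite{FMW,OAI}]\label{thm:games}
For every $\varepsilon>0$ there are label sets $\Sigma,\Sigma'$ for which it is NP-hard to distinguish $4$-to-$1$ games of value $1$ from those of value at most $\varepsilon$.
\end{thm}

Let $\Omega$ be a finite set with the uniform measure, and fix an orthonormal basis of $\mathbb{R}^\Omega$ containing the constant function $1$. Expand $f\colon\Omega^n\to[0,1]$ in the product basis. The \emph{low-degree influence} $I_j^{\leq m}(f)$ is the sum of the squared coefficients of those basis functions that depend on coordinate $j$ and on at most $m$ coordinates in total. It does not depend on the choice of the basis, and $\sum_jI_j^{\leq m}(f)\leq m$.

The next statement is a special case of a theorem of Dinur, Mossel and Regev~\cite[Theorem~3.1]{DMR}. Their lower bound on $\langle f,S^{\otimes n}g\rangle$ stays away from zero when the means of $f$ and $g$ do.

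\begin{thm}[\cite{DMR}]\label{thm:dmr}
Let $S$ be a symmetric stochastic matrix on $\Omega$ whose eigenvalues, apart from a simple eigenvalue $1$, have absolute value less than $1$. For every $\mu>0$ there are $\delta>0$ and $m$ such that the following holds for all $n$. If $f,g\colon\Omega^n\to[0,1]$ have mean at least $\mu$ and $\langle f,S^{\otimes n}g\rangle=0$, then $I_j^{\leq m}(f)\geq\delta$ and $I_j^{\leq m}(g)\geq\delta$ for some $j$.
\end{thm}

Fix a prime $q>2^{38}$ with $q\equiv3\pmod 4$, and let $W\subset\Z_q$ be the set of non-zero squares. We use two properties of $W$.
\begin{itemize}
\item[(W1)] $W\cap(-W)=\emptyset$. In particular $0\notin W$.
\item[(W2)] Every set of at most $16$ elements of $\Z_q$ has a translate contained in $W$.
\end{itemize}
The first holds because $-1$ is not a square. The second is the theorem of Graham and Spencer~\cite{GrSp} that any $s$ vertices of the Paley tournament have a common dominator when $q>s^22^{2s-2}$.

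Let $\Omega=\Z_q^4$. Call $\xi,\eta\in\Omega$ \emph{compatible} if $\xi_i+\eta_j\in W$ for all $i$ and $j$.

\begin{lem}\label{lem:matrix}
There is a matrix $S$ as in Theorem~\ref{thm:dmr} such that $S(\xi,\eta)>0$ only if $\xi$ and $\eta$ are compatible.
\end{lem}

\begin{proof}
Let $\nu(\xi,\eta)$ be the number of $\tau\in\Z_q$ with $\xi_i+\eta_j+\tau\in W$ for all $i,j$. It is symmetric, and positive by (W2). Put $S(\xi,\eta)=1/(q^3\nu(\xi,\eta))$ for compatible pairs, and $S(\xi,\eta)=0$ otherwise.

Fix $\xi$. The function $\nu(\xi,\cdot)$ is constant on each of the $q^3$ cosets of the subgroup of constant vectors, and it counts the members of the coset compatible with $\xi$. So each coset contributes $q^{-3}$ to the row sum, and $S$ is stochastic.

By (W2), for any two elements of $\Omega$ some constant vector is compatible with both. Hence all entries of $S^2$ are positive, and the Perron--Frobenius theorem gives the condition on the eigenvalues.
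\end{proof}

\subsection{Digraphs}

Call a digraph $Z$ \emph{good} if there is a map $\varphi\colon V(Z)\to\Z_q$ with $\varphi(u)\neq\varphi(w)$ for every directed walk $u\to v\to w$. The chromatic number $\chi(Z)$ is that of the underlying graph.

The following reduction is that of Dinur, Mossel and Regev~\cite{DMR}, extended to $d$-to-$1$ games by Guruswami and Sandeep~\cite{GuSa}. Our change is to use a Paley tournament in place of a complete graph.

\begin{lem}\label{lem:digraph}
For every $C$ it is NP-hard to distinguish good digraphs from loopless digraphs with chromatic number greater than $C$.
\end{lem}

\begin{proof}
Let $\delta$ and $m$ be given by Theorem~\ref{thm:dmr} for the matrix of Lemma~\ref{lem:matrix} and $\mu=1/C$. Put $R=16m/\delta$, and take a game from Theorem~\ref{thm:games} with $\varepsilon<1/(CR^2)$.

The digraph $Z$ has the vertices $(a,\xi)$ with $a\in A$ and $\xi\in\Z_q^\Sigma$. For every ordered pair of edges $e=ab$ and $e'=a'b$ with a common end $b\in B$, where $e=e'$ is allowed, we add the arc $(a,\xi)\to(a',\eta)$ whenever
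\[
 \eta_{s'}-\xi_s\in W\qquad\text{for all $s,s'\in\Sigma$ with }\pi_e(s)=\pi_{e'}(s').
\]
Since $q$ and $\Sigma$ are fixed, $Z$ has polynomial size.

Suppose that $\lambda$ satisfies all edges, and put $\varphi(a,\xi)=\xi_{\lambda(a)}$. Along every arc, $\varphi$ increases by an element of $W$. By (W1), $Z$ is good and has no loop. So if $Z$ has a loop, the game does not have value $1$, and the reduction outputs a tournament on $C+1$ vertices instead.

Now suppose that $Z$ has a proper coloring with $C$ colors. We show that the value of the game exceeds $\varepsilon$. For each $a\in A$ choose a color $\kappa(a)$ that appears on at least a $1/C$ fraction of the vertices $(a,\xi)$. Let $f_a\colon\Z_q^\Sigma\to\{0,1\}$ indicate these vertices, and put
\[
 \Lambda(a)=\{s\in\Sigma: I_s^{\leq4m}(f_a)\geq\delta/4\}.
\]
Then $|\Lambda(a)|\leq R$. We claim that for any edges $e=ab$ and $e'=a'b$ with $\kappa(a)=\kappa(a')$,
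\begin{equation}\label{eq:lists}
 \pi_e(\Lambda(a))\cap\pi_{e'}(\Lambda(a'))\neq\emptyset.
\end{equation}

To see this, group the coordinates of $f_a$ into the blocks $\pi_e^{-1}(\sigma)$, $\sigma\in\Sigma'$, and fill each block up to size $4$ with dummy coordinates. In this way $\xi\mapsto f_a(-\xi)$ becomes a function $f$ on $\Omega^{\Sigma'}$. Using $\pi_{e'}$, the function $\eta\mapsto f_{a'}(\eta)$ likewise becomes a function $g$ on $\Omega^{\Sigma'}$. Both have mean at least $1/C$.

If $\xi$ and $\eta$ are compatible in every block, then, ignoring the dummy coordinates, $(a,-\xi)\to(a',\eta)$ is an arc. Its ends have different colors, so $f(\xi)g(\eta)=0$. Thus $\langle f,S^{\otimes\Sigma'}g\rangle=0$, and Theorem~\ref{thm:dmr} yields $\sigma\in\Sigma'$ with $I_\sigma^{\leq m}(f)\geq\delta$ and $I_\sigma^{\leq m}(g)\geq\delta$.

Use for $\Omega=\Z_q^4$ a product of bases for $\Z_q$. A basis function depending on at most $m$ blocks depends on at most $4m$ coordinates. Moreover, dummy coordinates have no influence, and negating the argument does not change influences. Hence
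\[
 \delta\leq I_\sigma^{\leq m}(f)\leq\sum_{s\in\pi_e^{-1}(\sigma)}I_s^{\leq4m}(f_a),
\]
and so $\sigma\in\pi_e(\Lambda(a))$. In the same way $\sigma\in\pi_{e'}(\Lambda(a'))$, which proves~\eqref{eq:lists}.

For each $b\in B$ and each value of $\kappa$ on the neighbors of $b$, choose one edge $e'=a'b$ such that $\kappa(a')$ has this value. Let $\Lambda(b)$ be the union of the sets $\pi_{e'}(\Lambda(a'))$ over the chosen edges. Then $|\Lambda(b)|\leq CR$, and by~\eqref{eq:lists} the set $\pi_e(\Lambda(a))$ meets $\Lambda(b)$ for every edge $e=ab$. Labeling each non-isolated vertex by an independent uniform element of its list satisfies each edge with probability at least $1/(CR^2)>\varepsilon$.
\end{proof}

\subsection{The reduction}

A \emph{$j$-walk} is a directed walk with $j$ vertices. The next proof combines two classical facts about colorings of walks: color reduction in the style of Cole and Vishkin~\cite{CV}, and the bound of Harner and Entringer~\cite{HE} for arc graphs. Arc graphs were used to reduce the number of colors in hardness results by Krokhin, Opr\v{s}al, Wrochna and \v{Z}ivn\'y~\cite{KOWZ}.

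\begin{lem}\label{lem:triples}
For every $M$ it is NP-hard to distinguish $3$-colorable triple systems from triple systems of dimension greater than $M$.
\end{lem}

\begin{proof}
Put $\ell=4(q-3)+1$, $C_0=2^M$ and $C_{j+1}=2^{C_j}$. Take $Z$ from Lemma~\ref{lem:digraph} with $C=C_\ell$. It has no loop, since good digraphs have none either. Let $U$ be the set of $\ell$-walks of $Z$. Each $(\ell+2)$-walk $z_0\cdots z_{\ell+1}$ contributes to $\T$ the triple
\[
 (z_0\cdots z_{\ell-1},\ z_1\cdots z_\ell,\ z_2\cdots z_{\ell+1}).
\]
As $Z$ is loopless, the middle entry differs from both ends. As $\ell$ is a constant, $\T$ has polynomial size.

\medskip
Suppose that $Z$ is good. For $s=0,\dots,q-3$ we color the $(4s+1)$-walks with the colors $1,\dots,q-s$, so that the first and the last $(4s+1)$-subwalk of any $(4s+3)$-walk get different colors. For $s=0$ we use $\varphi$.

Given the coloring for some $s<q-3$, consider a $(4s+5)$-walk. Let $\gamma_0,\gamma_1,\gamma_2$ be the colors of its $(4s+1)$-subwalks at offsets $0$, $2$ and $4$. Give the walk the color $\gamma_1$ if $\gamma_1\neq q-s$, and the least element of $\{1,2,3\}\setminus\{\gamma_0,\gamma_2\}$ otherwise. The color $q-s$ is no longer used.

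The first and the last $(4s+5)$-subwalk of a $(4s+7)$-walk see old colors $(\gamma_0,\gamma_1,\gamma_2)$ and $(\gamma_1,\gamma_2,\gamma_3)$, with $\gamma_1\neq\gamma_2$. At most one of $\gamma_1,\gamma_2$ is replaced, and its replacement avoids the other. So the two new colors differ. The case $s=q-3$ shows that $\T$ is $3$-colorable.

\medskip
Now suppose that $\rho_1,\dots,\rho_M$ serve all triples. Call a coloring of the $j$-walks \emph{proper} if the two $j$-subwalks of any $(j+1)$-walk get different colors. Color an $(\ell+1)$-walk with first $\ell$-subwalk $u$ and last $\ell$-subwalk $v$ by the set $\{h:\rho_h(v)<\rho_h(u)\}$. If $\rho_h$ serves the triple of an $(\ell+2)$-walk, then $h$ belongs to the color of its first $(\ell+1)$-subwalk but not to that of its last. So this is a proper coloring with at most $C_0$ colors.

Given a proper coloring of the $(j+1)$-walks with $D$ colors, color each $j$-walk by the set of colors of the $(j+1)$-walks that begin with it. The color of a $(j+1)$-walk belongs to the set of its first $j$-subwalk but not to that of its last. So we obtain a proper coloring of the $j$-walks with at most $2^D$ colors. After $\ell$ such steps we have a proper coloring of the $1$-walks, that is, $\chi(Z)\leq C_\ell$. Hence $\chi(Z)>C$ implies $\dim(\T)>M$.
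\end{proof}

\begin{thm}\label{thm:gap}
For every $K\geq3$ it is NP-hard to distinguish split graphs $G$ with $b(G)\leq4$ and $t(G)\leq3$ from split graphs $G$ with $i(G)>K$.
\end{thm}

\begin{proof}
Take $\T$ from Lemma~\ref{lem:triples} with $M=2K^2$, and apply Lemmas~\ref{lem:upper} and~\ref{lem:lower} to $G=G_K(\T)$.
\end{proof}

Applying the theorem with $K+1$ in place of $K$ and using~\eqref{eq:compare}, we obtain the following.

\begin{cor}\label{cor:gap}
The following statements hold even for split graphs.
\begin{enumerate}[label=(\roman*)]
\item For all $4\leq k\leq K$ it is NP-hard to distinguish $b(G)\leq k$ from $b(G)>K$.
\item For all $3\leq k\leq K$ it is NP-hard to distinguish $i(G)\leq k$ from $i(G)>K$, and $t(G)\leq k$ from $t(G)>K$.
\item Unless $\mathrm{P}=\mathrm{NP}$, there is no function $f$ for which a polynomial-time algorithm computes a number between $b(G)$ and $f(b(G))$. The same is true for $i(G)$ and $t(G)$.
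\end{enumerate}
\end{cor}

\section{Open Problems}\label{sec:ope}

Exact recognition is now classified for every number of bends. For the gap problem, a few small values are left.

\begin{quest}
Let $k\in\{1,2,3\}$. Is it NP-hard, for every $K\geq k$, to distinguish $b(G)\leq k$ from $b(G)>K$? Is it NP-hard, for every $K\geq 2$, to distinguish $i(G)\leq2$ from $i(G)>K$?
\end{quest}

In Lemma~\ref{lem:upper} each of the three colors uses two ends of horizontal segments of the staircase. All six ends are taken, so saving a bend seems to require a different construction.

The degree of the polynomial in our reduction grows quickly with $K$. We therefore obtain no useful bound in terms of the size of the graph.

\begin{quest}
Is there an $\varepsilon>0$ such that approximating the bend-number of $n$-vertex graphs within a factor of $n^\varepsilon$ is NP-hard?
\end{quest}

\end{document}
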